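# A short proof of partial regularity for minimizing $W^{s,p}$-harmonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vincent proved that, for $sp$ slightly below $n$, minimizers of the Gagliardo $W^{s,p}$ energy into a sufficiently connected compact manifold are Hölder continuous outside a set of dimension less than $n-sp$. We give a short direct proof, using one explicit competitor, one domain variation and a covering argument. Apart from calculus and measure theory, it relies only on Campanato's criterion. The proof also removes the topological hypothesis and gives the explicit dimension bound $d/(2-d)$, where $d=n-sp$.

## 1. Introduction

Let $0<s<1$ and $1<p<\infty$, and put $d=n-sp$. For $f:\mathbb R^n\to\mathbb R^N$ write
$$
e_f(x,y)=\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}},\qquad
\mu_f(S)=\int_S\int_{\mathbb R^n}e_f(x,y)\,dy\,dx,\qquad E(f)=\mu_f(\mathbb R^n).
$$
Let $\mathcal N\subset\mathbb R^N$ be a compact smooth submanifold without boundary, and let $\Omega\subset\mathbb R^n$ be bounded and open. A measurable map $u:\mathbb R^n\to\mathcal N$ with $E(u)<\infty$ is *minimizing in $\Omega$* if $E(u)\le E(w)$ for every measurable $w:\mathbb R^n\to\mathcal N$ with $w=u$ outside $\Omega$.

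### Previous results

The result we reprove is the main theorem of [V].

**Theorem (Vincent).** *Let $0<s_1<s_2<1$ and $1<p_1<p_2<\infty$. There is $\delta=\delta(s_1,s_2,p_1,p_2,n,N)>0$ such that, for $s\in(s_1,s_2)$ and $p\in(p_1,p_2)$ with $n-\delta<sp<n$, there is $\zeta=\zeta(n,p,s)>0$ with the following property. Suppose that $\Omega$ is a smooth bounded domain, and that $\pi_0(\mathcal N)=\dots=\pi_{\lambda-2}(\mathcal N)=0$ for an integer $\lambda$ with $\max\{p,2\}<\lambda\le N$. Then every minimizing map is locally Hölder continuous in $\Omega$ outside a set $\Sigma$ with $\mathcal H^{n-sp-\zeta}(\Sigma)=0$.*

The proof in [V] is the only one I know of. It follows the scheme of Hardt, Kinderlehrer and Lin [HKL, HL], and has five parts:

1. an extension theorem built on a singular retraction onto $\mathcal N$;
2. a Caccioppoli inequality;
3. Hölder estimates for inhomogeneous fractional $p$-Laplace systems;
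4. a blow-up of the Euler–Lagrange system, followed by a localization of the limit;
5. a Sobolev–Poincaré inequality combined with Gehring's lemma.

For $p=2$, extension to a half-space gives a scale-invariant monotonicity formula and sharper results. See [MiS, MPS] for spheres and [MSY] for $n=1$. For $sp=n$, regularity of minimizers into general targets is proved in [MaS]. The recent paper [KNS] treats sphere-valued weak solutions when $p=2$ or $sp=n$. These results do not cover $sp<n$ with $p\ne2$.

### What is new

**Theorem 1.** *Let $n\ge1$, $0<s_2<1$ and $1<p_2<\infty$. There is $\delta=\delta(n,s_2,p_2)\in(0,\frac12]$ with the following property. Suppose that*
$$
0<s\le s_2,\qquad 1<p\le p_2,\qquad 0<d=n-sp<\delta .
$$
*Let $\mathcal N\subset\mathbb R^N$ be any compact smooth submanifold without boundary, and let $u:\mathbb R^n\to\mathcal N$ be minimizing in a bounded open set $\Omega$. Then there is a relatively closed set $\Sigma\subset\Omega$ such that*

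**(a)** *$u$ has a representative in $C^{0,(\delta-d)/p}_{\mathrm{loc}}(\Omega\setminus\Sigma)$;*

**(b)** *$\mathcal H^t(\Sigma)=0$ for every $t>\dfrac{d}{2-d}$.*

Since $d<\frac12$, we have $\frac d{2-d}<\frac{2d}3$. So Theorem 1 contains Vincent's theorem, with
$$
\zeta=\frac{n-sp}{3}.
$$
Both $\delta$ and $\zeta$ are independent of the target, as that statement requires. No topological assumption is needed.

The main point is the proof, which uses none of the five parts listed above.

* Parts 1–4 are replaced by a direct comparison (Lemma 2). We cut $u$ off to a constant, average over balls that shrink near a well-chosen sphere, and project onto $\mathcal N$. Because $d<1$, small energy keeps all these averages close to $\mathcal N$.
* Part 5 is replaced by the observation that $r^{-d/2}\mu_u(B_r)$ is nondecreasing (Lemma 3), followed by a count of balls. This monotonicity holds for every $p$ and appears to be new. Its exponent is only half the scale-invariant one, but that is enough here.

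Several of the ideas are classical. Comparison on a good sphere goes back to Morrey [Mo], hole filling to Widman [W], and averaging at a variable scale before projecting to Schoen and Uhlenbeck [SU]. Radial domain variations are the usual source of monotonicity formulas for local energies. A related estimate for Gagliardo energies on a sphere, bounding the energy of a ball by that of its complement, is in [MaS]. Growing and merging balls is the device of Jerrard [J] and Sandier [Sa]. We prove everything we use from these ideas.

## 2. Conventions and elementary facts

Fix a minimizing map $u$, taken to be Borel with all its values in $\mathcal N$, and write $\mu=\mu_u$. This measure has an integrable density, so $\mu(B_r(x))$ is continuous in $(x,r)$. Balls are open, $B_r=B_r(0)$, and $f_S$ denotes the mean of $f$ over $S$.

Assume $s\le s_2$, $p\le p_2$ and $0<d\le\frac12$. **The letter $C$ denotes constants depending only on $n,s_2,p_2$.** Since $\frac12\le sp<n$ and $p-sp\ge1-s_2$,
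$$
\int_{\mathbb R^n}\frac{\min\{1,|z|\}^p}{|z|^{n+sp}}\,dz
=n|B_1|\Big(\frac1{p-sp}+\frac1{sp}\Big)\le C. \tag{1}
$$

**Means.** For a bounded set $S$ of positive measure, the inclusion $u(S)\subset\mathcal N$ and Jensen's inequality give
$$
\operatorname{dist}(u_S,\mathcal N)^p\le\frac1{|S|}\int_S|u-u_S|^p
\le\frac{(\operatorname{diam}S)^{n+sp}}{|S|^2}\,\mu(S). \tag{2}
$$
If $S$ is a ball of radius $r$, the right side is at most $Cr^{-d}\mu(S)$.

**Projection.** There is $\tau=\tau(\mathcal N)\in(0,1)$ such that the nearest point projection $\pi$ onto $\mathcal N$ is well defined and $2$-Lipschitz on $\{\operatorname{dist}(\cdot,\mathcal N)\le\tau\}$.

Indeed, by Taylor's theorem and compactness, there is $\kappa\ge1$ such that $|\nu\cdot(q-q')|\le\kappa|\nu||q-q'|^2$ whenever $q,q'\in\mathcal N$ and $\nu\perp T_q\mathcal N$. Put $\tau=1/(4\kappa)$. If $z,z'$ lie within distance $\tau$ of $\mathcal N$ and have nearest points $q,q'$, then
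$$
|q-q'|^2=\big((z-z')-(z-q)+(z'-q')\big)\cdot(q-q')\le|z-z'||q-q'|+\tfrac12|q-q'|^2 .
$$
Hence $|q-q'|\le2|z-z'|$.

**Campanato's criterion** ([Ca]; see also [GM, Theorem 5.5]). Let $f\in L^p_{\rm loc}(\mathbb R^n,\mathbb R^N)$, $0<\alpha\le1$ and $M,R>0$. Suppose that
$$
\frac1{|B_r|}\int_{B_r(x)}|f-f_{B_r(x)}|^p\le Mr^{\alpha p}
$$
for all $x$ in an open set $U$ and all $0<r\le R$. Then $f$ has a representative in $C^{0,\alpha}_{\rm loc}(U)$.

## 3. Small energy implies Hölder continuity

**Lemma 2.** *There are $C_0=C_0(n,s_2,p_2)\ge1$ and $\varepsilon=\varepsilon(n,s_2,p_2,\mathcal N)>0$ such that, if $B_{4r}(x_0)\subset\Omega$ and $\mu(B_{4r}(x_0))\le\varepsilon(4r)^d$, then*
$$
\mu(B_r(x_0))\le C_0\,\mu\big(B_{4r}(x_0)\setminus B_r(x_0)\big).
$$

*Proof.* Replacing $u$ by $u(x_0+r\,\cdot)$ multiplies energies by $r^{-d}$, so we may assume $x_0=0$ and $r=1$. Put
$$
A=B_4\setminus B_1,\qquad a=u_A,\qquad m=\mu(A)\le2\varepsilon .
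$$
If $m=0$, then $u$ is constant almost everywhere and there is nothing to prove. So let $m>0$. By (2),
$$
\operatorname{dist}(a,\mathcal N)^p+\int_A|u-a|^p\le Cm. \tag{3}
$$

*Step 1: cut off.* Let $\eta(x)=\min\{(|x|-1)_+,1\}$ and $g=a+\eta\,(u-a)$. Thus $g=a$ in $B_1$ and $g=u$ outside $B_2$. We claim that
$$
\mu_g(B_4)\le Cm. \tag{4}
$$
We have $|\eta(x)-\eta(y)|\le\min\{1,|x-y|\}$ and
$$
g(x)-g(y)=\eta(y)\big(u(x)-u(y)\big)+\big(\eta(x)-\eta(y)\big)\big(u(x)-a\big).
$$
So (1) and (3) give $\mu_g(A)\le Cm$.

It remains to consider pairs $(x,y)$ with $x\in B_1$. Those with $y\in B_1$ contribute nothing. Those with $y\in A$ contribute at most $\mu_g(A)$, by symmetry. If $|y|\ge4$, then $|x'-y|\le3|x-y|$ for every $x'\in A$, so Jensen's inequality gives
$$
e_g(x,y)=\frac{|a-u(y)|^p}{|x-y|^{n+sp}}\le C\int_Ae_u(x',y)\,dx' .
$$
These pairs therefore contribute at most $Cm$. This proves (4).

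*Step 2: choose a radius.* Let $\rho$ minimize the continuous function $t\mapsto\mu(B_t)-mt$ on $[1,4]$. Comparison with $t=4$ gives $m(4-\rho)\le\mu(B_4\setminus B_\rho)\le m$, so $\rho\ge3$. Comparison with smaller radii gives
$$
\mu(B_\rho\setminus B_{\rho-t})\le mt\qquad(0\le t\le1). \tag{5}
$$

*Step 3: average.* Define
$$
h(x)=(\rho-|x|)_+,\qquad \Phi_z(x)=x+h(x)z,\qquad
v(x)=\frac1{|B_{1/2}|}\int_{B_{1/2}}g(\Phi_z(x))\,dz .
$$
Outside $B_\rho$ we have $v=g=u$. For $|z|<\frac12$, the map $\Phi_z$ sends $B_\rho$ into itself and satisfies
$$
\tfrac12|x-y|\le|\Phi_z(x)-\Phi_z(y)|\le\tfrac32|x-y|\qquad(x,y\in\mathbb R^n).
$$
The upper bound and Jensen's inequality give
$$
e_v(x,y)\le C\int_{B_{1/2}}e_g\big(\Phi_z(x),\Phi_z(y)\big)\,dz .
$$
The lower bound gives $\int F\circ\Phi_z\le2^n\int F$ for every Borel function $F\ge0$. Changing variables in both $x$ and $y$, and using (4), we obtain
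$$
\mu_v(B_\rho)\le C\mu_g(B_\rho)\le Cm. \tag{6}
$$

Next we show that
$$
\operatorname{dist}(v(x),\mathcal N)^p\le Cm\qquad\text{for every }x\in B_\rho. \tag{7}
$$
Write $h=h(x)$. Then $v(x)=g_D$, where $D=B_{h/2}(x)\subset B_\rho$.

* If $h>\frac12$, then $|v(x)-a|^p\le C\int_{B_4}|g-a|^p\le C\int_A|u-a|^p$. So (7) follows from (3).
* If $h\le\frac12$, then $D\subset B_\rho\setminus B_{\rho-2h}$. On this shell $g=u$, because $\rho-2h\ge2$. By (2), (5) and $d<1$,
$$
\operatorname{dist}(v(x),\mathcal N)^p\le Ch^{-d}\mu(D)\le Ch^{1-d}m\le Cm .
$$

*Step 4: project and compare.* Choose $\varepsilon$ so that $2C\varepsilon\le\tau^{p_2}$, with $C$ from (7). Then $w=\pi\circ v$ is well defined, takes values in $\mathcal N$, equals $u$ outside $B_\rho$, and satisfies $e_w\le2^pe_v$.

In the inequality $E(u)\le E(w)$, cancel the common finite contribution of the pairs with both points outside $B_\rho$. What remains of $E(u)$ is at least $\mu(B_\rho)$, and what remains of $E(w)$ is at most $2\mu_w(B_\rho)$. By (6),
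$$
\mu(B_1)\le\mu(B_\rho)\le2\mu_w(B_\rho)\le2^{p+1}\mu_v(B_\rho)\le C_0m .
$$
The target entered only through the choice of $\varepsilon$. ∎

**Proof of Theorem 1(a).** Define $\delta=\delta(n,s_2,p_2)\in(0,\frac12]$ by
$$
4^{-\delta}=\frac{C_0}{C_0+1},
$$
and assume $d<\delta$. Adding $C_0\,\mu(B_r(x_0))$ to both sides turns the conclusion of Lemma 2 into
$$
\mu(B_r(x_0))\le4^{-\delta}\mu(B_{4r}(x_0)). \tag{8}
$$
Set
$$
\Sigma=\big\{x\in\Omega:\ \mu(B_r(x))\ge\varepsilon r^d\ \text{ for all }0<r<\operatorname{dist}(x,\partial\Omega)\big\}. \tag{9}
$$

Let $x_0\in\Omega\setminus\Sigma$. There is $R>0$ such that the strict inequalities
$$
R<\operatorname{dist}(x,\partial\Omega),\qquad \mu(B_R(x))<\varepsilon R^d
$$
hold at $x=x_0$. By continuity they hold for all $x$ in an open neighbourhood $U$ of $x_0$. In particular, $\Omega\setminus\Sigma$ is open.

For $x\in U$, induction using (8) gives
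$$
\mu(B_{4^{-k}R}(x))\le4^{-k\delta}\varepsilon R^d\le\varepsilon(4^{-k}R)^d\qquad(k=0,1,2,\dots).
$$
The second inequality holds because $d<\delta$, and it allows Lemma 2 to be applied at the next step. Hence $\mu(B_r(x))\le\varepsilon R^d(4r/R)^\delta$ for $0<r\le R$. By (2),
$$
\frac1{|B_r|}\int_{B_r(x)}|u-u_{B_r(x)}|^p\le C\varepsilon\,(r/R)^{\delta-d}\qquad(x\in U,\ 0<r\le R).
$$
Campanato's criterion gives (a). ∎

## 4. The size of the singular set

The next two lemmas hold for every $s\in(0,1)$ and $p\in(1,\infty)$ with $sp<n$.

**Lemma 3.** *For every $x_0\in\Omega$, the function $r\mapsto r^{-d/2}\mu(B_r(x_0))$ is nondecreasing on $0<r<\operatorname{dist}(x_0,\partial\Omega)$.*

*Proof.* Take $x_0=0$. Let $\psi:[0,\infty)\to[0,1]$ be smooth and nonincreasing, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Put
$$
\varphi(x)=\psi(|x|/r),\qquad X(x)=\varphi(x)\,x,\qquad F(r)=\int\psi(|x|/r)\,d\mu(x).
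$$
For small $|t|$, the map $T_t=\mathrm{id}+tX$ is a diffeomorphism of $\mathbb R^n$ equal to the identity outside $B_r$. Therefore
$$
E(u\circ T_t^{-1})=\iint e_u(x,y)\,\det DT_t(x)\,\det DT_t(y)\,
\Big(\frac{|x-y|}{|T_t(x)-T_t(y)|}\Big)^{n+sp}dx\,dy
$$
has a minimum at $t=0$. Since $X$ is Lipschitz, the factor multiplying $e_u$ has a uniformly bounded $t$-derivative for small $|t|$. Differentiating under the integral gives
$$
2\int\operatorname{div}X\,d\mu=(n+sp)\iint e_u(x,y)\,\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\,dx\,dy. \tag{10}
$$
Now use the identity
$$
(X(x)-X(y))\cdot(x-y)=\frac{\varphi(x)+\varphi(y)}2\,|x-y|^2+\frac{\varphi(x)-\varphi(y)}2\,\big(|x|^2-|y|^2\big).
$$
The last term is nonpositive, because $\psi$ is nonincreasing. By the symmetry of $e_u$, the right side of (10) is thus at most $(n+sp)F(r)$. Since $\operatorname{div}X=n\varphi+x\cdot\nabla\varphi$, the left side equals $2nF(r)-2rF'(r)$. Hence
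$$
(n-sp)F(r)\le2rF'(r),
$$
which says that $r^{-d/2}F(r)$ is nondecreasing. Let $\psi\to\mathbf 1_{[0,1)}$ pointwise and use dominated convergence. ∎

**Lemma 4.** *Suppose that $B_{2R}(x_0)\subset\Omega$. For any balls $B_{r_1}(x_1),\dots,B_{r_k}(x_k)$ with centres in $B_R(x_0)$,*
$$
\mu\Big(\bigcup_iB_{r_i}(x_i)\Big)\le\Big(\frac\sigma R\Big)^{d/2}E(u),\qquad\text{where }\sigma=\sum_ir_i .
$$

*Proof.* We use induction on $k$. The claim is trivial if $\sigma\ge R$, so let $\sigma<R$. Let $t\ge1$ be the least number for which either $t\sigma=R$ or two of the closed balls $\overline{B_{tr_i}(x_i)}$ meet. Then
$$
\mu\Big(\bigcup_iB_{r_i}(x_i)\Big)\le t^{-d/2}\mu\Big(\bigcup_iB_{tr_i}(x_i)\Big). \tag{11}
$$
This is trivial if $t=1$. If $t>1$, the enlarged open balls are disjoint and $tr_i\le R<\operatorname{dist}(x_i,\partial\Omega)$, so (11) follows by applying Lemma 3 to each ball and summing.

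If $t\sigma=R$, then (11) proves the claim. This covers the case $k=1$.

Otherwise two of the enlarged balls, say $B_b(y)$ and $B_c(z)$, satisfy $|y-z|\le b+c$. Both lie in the ball of radius $b+c$ centred at $(by+cz)/(b+c)\in B_R(x_0)$. Replace them by that ball. This leaves $k-1$ balls whose radii sum to $t\sigma$. By induction, the right side of (11) is at most
$$
t^{-d/2}(t\sigma/R)^{d/2}E(u)=(\sigma/R)^{d/2}E(u).\qquad∎
$$

**Proof of Theorem 1(b).** Fix a ball $B_{2R}(x_0)\subset\Omega$ and let $0<r<R$. Consider $k\ge1$ disjoint balls of radius $r$ with centres in $\Sigma\cap B_R(x_0)$. By (9) and Lemma 4,
$$
k\,\varepsilon r^d\le\Big(\frac{kr}R\Big)^{d/2}E(u).
$$
Hence
$$
k\le M\,r^{-d/(2-d)},\qquad M=\big(\varepsilon^{-1}R^{-d/2}E(u)\big)^{2/(2-d)}.
$$
For a maximal such family, the concentric balls of radius $2r$ cover $\Sigma\cap B_R(x_0)$. If $t>d/(2-d)$, the sum of the $t$-th powers of their diameters is at most $4^tM\,r^{\,t-d/(2-d)}$, which tends to $0$ with $r$. So $\mathcal H^t(\Sigma\cap B_R(x_0))=0$. Countably many such balls $B_R(x_0)$ cover $\Omega$, and therefore $\mathcal H^t(\Sigma)=0$. ∎

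## References

[Ca] S. Campanato, *Proprietà di hölderianità di alcune classi di funzioni*, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 175–188.

[GM] M. Giaquinta and L. Martinazzi, *An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs*, 2nd ed., Edizioni della Normale, 2012.

[HKL] R. Hardt, D. Kinderlehrer and F.-H. Lin, *Existence and partial regularity of static liquid crystal configurations*, Comm. Math. Phys. 105 (1986), 547–570.

[HL] R. Hardt and F.-H. Lin, *Mappings minimizing the $L^p$ norm of the gradient*, Comm. Pure Appl. Math. 40 (1987), 555–588.

[J] R. L. Jerrard, *Lower bounds for generalized Ginzburg–Landau functionals*, SIAM J. Math. Anal. 30 (1999), 721–746.

[KNS] K. Kim, S. Nowak and Y. Sire, *Fine regularity of fractional harmonic maps and applications*, arXiv:2602.15715 (2026).

[MaS] K. Mazowiecka and A. Schikorra, *Minimal $W^{s,n/s}$-harmonic maps in homotopy classes*, J. London Math. Soc. 108 (2023); arXiv:2006.07138.

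[MiS] V. Millot and Y. Sire, *On a fractional Ginzburg–Landau equation and 1/2-harmonic maps into spheres*, Arch. Ration. Mech. Anal. 215 (2015), 125–210.

[Mo] C. B. Morrey, *The problem of Plateau on a Riemannian manifold*, Ann. of Math. 49 (1948), 807–851.

[MPS] V. Millot, M. Pegon and A. Schikorra, *Partial regularity for fractional harmonic maps into spheres*, Arch. Ration. Mech. Anal. 242 (2021), 747–825.

[MSY] V. Millot, Y. Sire and H. Yu, *Minimizing fractional harmonic maps on the real line in the supercritical regime*, Discrete Contin. Dyn. Syst. 38 (2018); arXiv:1710.04754.

[Sa] E. Sandier, *Lower bounds for the energy of unit vector fields and applications*, J. Funct. Anal. 152 (1998), 379–403.

[SU] R. Schoen and K. Uhlenbeck, *A regularity theory for harmonic maps*, J. Differential Geom. 17 (1982), 307–335.

[V] A. Vincent, *Hölder continuity of minimizing $W^{s,p}$-harmonic maps*, arXiv:2506.16442 (2025).

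[W] K.-O. Widman, *Hölder continuity of solutions of elliptic systems*, Manuscripta Math. 5 (1971), 299–308.
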